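\documentclass{article}
\usepackage{amsmath,amssymb}
\usepackage{tikz}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\DeclareMathOperator{\cro}{cr}
\DeclareMathOperator{\ocr}{ocr}
\DeclareMathOperator{\iocr}{iocr}
\DeclareMathOperator{\acr}{acr}
\DeclareMathOperator{\iacr}{iacr}
\begin{document}

\title{Forbidding adjacent crossings changes the odd and algebraic crossing numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the odd crossing number and the algebraic crossing number of a graph may increase when adjacent edges are not allowed to cross. For the odd crossing number, requiring adjacent edges to cross evenly gives a parameter different from both of the others. One graph exhibits all of these differences. As a consequence we determine exactly which inequalities $f\le g$ hold among the crossing number and seven of its odd and algebraic variants.

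\bigskip

Mathematics Subject Classification. 05C10, 05C62
\end{abstract}

\section{Introduction}

We compare several ways of counting the crossings in a drawing of a simple graph. Drawings are in the plane. Edges are simple piecewise smooth arcs that pass through no vertices, and apart from common ends they meet only in finitely many proper crossings, two edges at a time.

\begin{definition}
Let $e$ and $f$ be distinct edges in a drawing. Then $x(e,f)\in\{0,1\}$ is the number of crossings of $e$ and $f$ modulo $2$, and $\{e,f\}$ is an \emph{odd pair} if $x(e,f)=1$. If the edges are directed, $I(e,f)=-I(f,e)$ is the sum of the signs of these crossings. The \emph{odd crossing number} $\ocr(G)$ and the \emph{algebraic crossing number} $\acr(G)$ are the minima of
\[
\sum_{\{e,f\}}x(e,f)\qquad\text{and}\qquad\sum_{\{e,f\}}|I(e,f)|
\]
over all drawings of $G$. They have the following variants.

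(a) For $\iocr(G)$ and $\iacr(G)$, the sums include only independent pairs, i.e., pairs with no common end.

(b) For $\ocr_*(G)$, adjacent edges must cross an even number of times.

(c) For $\ocr_+(G)$ and $\acr_+(G)$, adjacent edges must not cross.
\end{definition}

The ordinary crossing number $\cro(G)$ is attained by a drawing in which adjacent edges do not cross. Hence
\begin{equation}\label{trivial}
\begin{gathered}
\iocr\le\ocr\le\ocr_*\le\ocr_+\le\acr_+\le\cro,\\
\iocr\le\iacr\le\acr\le\acr_+,\qquad \ocr\le\acr .
\end{gathered}
\end{equation}

Counting crossings by parity or with signs goes back to van Kampen \cite{vK}, Hanani \cite{H} and Tutte \cite{Tu}. Pach and T\'oth \cite{PT1} introduced the odd crossing number. In \cite{PT2} they proposed conventions (a) and (c), known as Rule $-$ and Rule $+$, and with them the problem of deciding which of the resulting parameters really differ. Convention (b) has been studied by Balko, Fulek and Kyn\v{c}l \cite{BFK} and by Karl and T\'oth \cite{KT}, whose notation we use. Schaefer's survey \cite{S} describes all of these parameters. The first separation was found by Pelsmajer, Schaefer and \v{S}tefankovi\v{c} \cite{PSS}, who showed that $\ocr\ne\cro$, and T\'oth \cite{To} soon gave a second construction. Fulek, Pelsmajer, Schaefer and \v{S}tefankovi\v{c} \cite{FPSS} then proved that Rule $-$ makes a difference: $\iocr\ne\ocr$ and $\iacr\ne\acr$.

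To our knowledge the corresponding question for Rule $+$ has remained open. The closest result is also in \cite{FPSS}, where Rule $+$ is shown to make a difference for $x$-monotone drawings with a prescribed order of the vertices. The question matters because a number of lower bound arguments need a hypothesis on adjacent edges. For instance, the improvements of the Crossing Lemma in \cite{AT,KT} are proved for $\ocr_*$ and $\ocr_+$, rather than $\ocr$. Our main theorem answers it.

\begin{theorem}\label{main}
There is a connected simple graph $G$ with
\begin{gather*}
\iocr(G)=\iacr(G)=941,\qquad \ocr(G)=\acr(G)=943,\\
\ocr_*(G)=947,\qquad \ocr_+(G)=\acr_+(G)=\cro(G)=950 .
\end{gather*}
In particular $\ocr$, $\ocr_*$ and $\ocr_+$ are three different parameters, and $\acr\ne\acr_+$.
\end{theorem}

Together with a version of the example of \cite{PSS}, Theorem \ref{main} shows that the list (\ref{trivial}) is complete.

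\begin{theorem}\label{order}
Let $f$ and $g$ be two of the eight parameters in (\ref{trivial}). Either $f\le g$ follows from (\ref{trivial}) by transitivity, or there are graphs on which $f$ is arbitrarily large and $f\ge 1.001\,g$.
\end{theorem}

The proof rests on linear equations over $GF(2)$ satisfied by the numbers $x(e,f)$, which are collected in Section 2. Sections 3 and 4 describe $G$. In Section 5 we show that the equations determine most of the odd pairs in every inexpensive drawing. This partial solution is incompatible with the cyclic order of the edges at two vertices (Section 6), and with the Jordan curve theorem applied to the triangles of a $K_4$ (Section 7), unless adjacent edges cross. Theorem \ref{order} is proved in Section 8.

\section{Parity equations}

In this section an edge is allowed to cross itself, and such crossings are ignored. Paths and cycles are written as sums of edges, and $x$ and $I$ are extended bilinearly. Equations involving $x$ are read in $GF(2)$.

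\begin{proposition}\label{basic}
Every drawing has these properties.

(a) If $C$ and $C'$ are vertex-disjoint directed cycles, then $I(C,C')=0$, and hence $x(C,C')=0$.

(b) If two cycles $C$ and $C'$ have exactly one common vertex $v$, then $x(C,C')=1$ if and only if their edges alternate in the cyclic order at $v$.

(c) In a subdivision of $K_5$, the sum of $x(P,Q)$ over the fifteen pairs of paths representing independent edges of $K_5$ is $1$.
\end{proposition}

Parts (a) and (b) say that two closed curves in the plane have intersection number zero. Part (c) is the classical parity theorem of van Kampen and Hanani \cite{H,vK}; see also \cite{Tu}.

\begin{definition}
Let $F$ be a wheel contained in a graph. A \emph{chord} of $F$ is a path that has its two ends on the rim, and has no edge and no other vertex in $F$. Two vertex-disjoint chords are \emph{interlaced} if their ends alternate on the rim.
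\end{definition}

\begin{corollary}\label{chord}
Suppose that no edge of the wheel $F$ belongs to an independent odd pair. If $P$ and $Q$ are vertex-disjoint chords of $F$, then $x(P,Q)=1$ if and only if $P$ and $Q$ are interlaced.
\end{corollary}

\begin{proof}
If they are not interlaced, close them with disjoint arcs of the rim and apply Proposition \ref{basic}(a). If they are interlaced, then $P$, $Q$, the rim and four spokes form a subdivision of $K_5$. The only term that can be nonzero in Proposition \ref{basic}(c) is $x(P,Q)$.
\end{proof}

The next lemma is our only use of the full strength of Rule $+$. It is closely related to the analysis of semisimple drawings of $K_4$ in \cite{BFK}.

\begin{lemma}\label{kfour}
Suppose $K_4$ is drawn so that no edge crosses itself or an adjacent edge, and let $o$ be a point not on the drawing. For each vertex $v$ put $\sigma(v)=1$ if the triangle on the other three vertices separates $v$ from $o$, and $\sigma(v)=0$ otherwise. Then the vertices can be named $a,b,c,d$ so that
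\[
\sigma(c)+\sigma(d)+x(ac,bd)+x(ad,bc)=1 .
\]
\end{lemma}

\begin{proof}
Some edge $ab$ has an arc on the boundary of the face containing $o$. The two triangles containing $ab$ are simple closed curves. So we can move $o$ close to that arc, and then alongside $ab$ to a point $o'$ near $a$, without meeting either triangle. Name the other two vertices so that, going around $a$ in a suitable direction, we see $ab$, $o'$, $ac$, $ad$ in this order.

We can travel from $o'$ to $c$ by following $ac$. Of the edges of the triangle $abd$, this route crosses only $bd$, so $\sigma(c)=x(ac,bd)$. We can travel from $o'$ to $d$ by crossing $ac$ once near $a$ and then following $ad$. Hence $\sigma(d)=1+x(ad,bc)$.
\end{proof}

\section{Weighted graphs}

As in \cite{FPSS,PSS,To}, it is convenient to work with a small graph that has weights on its edges. Some care is needed, because the usual way of removing weights changes which edges are adjacent.

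\begin{definition}
Let $H$ be a simple graph with a positive integer weight $m(e)$ on each edge. An edge of weight $1$ is \emph{thin}. The \emph{expansion} $\widehat H$ is the simple graph obtained by keeping the thin edges and replacing every other edge $e$ with $m(e)$ internally disjoint paths of length three. In a drawing of $H$, the pair $\{e,f\}$ has \emph{cost} $m(e)m(f)x(e,f)$ and \emph{algebraic cost} $m(e)m(f)|I(e,f)|$. The cost of the drawing is the sum of the costs of all pairs, and its \emph{independent cost} is the sum over the independent pairs. Algebraic costs are summed in the same ways.
\end{definition}

\begin{proposition}\label{up}
A drawing $D$ of $H$ yields a drawing of $\widehat H$ in which $\sum x$ is the cost of $D$ and $\sum|I|$ is the algebraic cost of $D$. Each crossing of $e$ and $f$ becomes $m(e)m(f)$ crossings, and there are no others. Two adjacent edges of $\widehat H$ cross only if both are thin edges of $H$, and then they cross as they do in $D$.
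\end{proposition}

\begin{proof}
Draw the paths replacing $e$ as parallel curves very close to $e$. Put the two interior vertices of each path so near its ends that all crossings lie on the middle edge.
\end{proof}

Conversely, suppose $\widehat H$ is drawn. Choosing one of the replacement paths for every edge that is not thin gives a drawing of $H$, which we call a \emph{selection}. In a selection the thin edges are drawn as before, but the other edges may cross themselves.

\begin{proposition}\label{down}
Every drawing of $\widehat H$ has a selection whose cost is at most $\sum x(e,f)$, and one whose algebraic cost is at most $\sum|I(e,f)|$, where the sums are taken in $\widehat H$. The same holds if both the costs and the sums are restricted to independent pairs.
\end{proposition}

\begin{proof}
Choose the paths uniformly and independently, regarding a thin edge as its own replacement. The expected cost of $\{e,f\}$ is the number of pairs $(P,Q)$ such that $P$ replaces $e$, $Q$ replaces $f$ and $x(P,Q)=1$. Each of these contains an odd pair of edges of $\widehat H$, which is independent if $e$ and $f$ are. No pair of edges is used twice, so the expected total satisfies the stated bound. For algebraic costs use the triangle inequality in the same way.
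\end{proof}

\section{The example}

Let $H$ be the following weighted graph on thirteen vertices.

\begin{itemize}
\item The \emph{frame} is a wheel with center $o$, whose rim vertices are $r_p$, $r_1$, $r_2$, $r_3$, $r_q$, $r_4$, $r_5$, $r_6$ in this order. Its edges have weight $1000$.
\item Four more vertices $p,q,z,w$ are joined in pairs by six thin edges.
\item There are six \emph{legs}: $t_i=wr_i$ for $i=1,3,5$, and $t_i=zr_i$ for $i=2,4,6$. The legs $t_2$ and $t_5$ have weight $30$, and the others have weight $20$.
\item There are two \emph{stems}, $s_p=pr_p$ and $s_q=qr_q$, of weight $3$.
\end{itemize}

The graph of Theorem \ref{main} is $G=\widehat H$. The idea of making a few weighted edges compete inside a very heavy frame is taken from \cite{PSS,To}. It is the thin $K_4$ that distinguishes among the conventions for adjacent edges. When we appeal to \emph{symmetry} we mean the weight-preserving automorphism of $H$ that exchanges $p$ with $q$, $z$ with $w$, $r_p$ with $r_q$, and $r_i$ with $r_{i+3}$ for $i=1,2,3$.

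\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.62]
\draw[very thick] (0,0) circle (5);
\draw[thick] (0,-1)--(-4,3) (0,-1)--(4,3) (0,-1)--(0,-5);
\draw[thick] (0,1)--(0,5) (0,1)--(4,-3) (0,1)--(-4,-3);
\draw[thick] (-5,0)--(-3,0) (3,0)--(5,0);
\draw (-3,0)--(0,1)--(3,0)--(0,-1)--cycle;
\draw (0,1)--(0,-1);
\draw[dashed] (-3,0)--(1,2)--(-1,-2)--(3,0);
\foreach \a/\b in {-5/0,-4/3,0/5,4/3,5/0,4/-3,0/-5,-4/-3,-3/0,3/0,0/1,0/-1}
  \fill (\a,\b) circle (0.1);
\node at (-5.6,0) {$r_p$}; \node at (-4.5,3.3) {$r_1$};
\node at (0,5.5) {$r_2$}; \node at (4.5,3.3) {$r_3$};
\node at (5.6,0) {$r_q$}; \node at (4.5,-3.3) {$r_4$};
\node at (0,-5.5) {$r_5$}; \node at (-4.5,-3.3) {$r_6$};
\node at (-3.1,-0.45) {$p$}; \node at (3.1,0.45) {$q$};
\node at (0.3,1.28) {$z$}; \node at (-0.32,-1.28) {$w$};
\end{tikzpicture}
\caption{The drawing $D_1$, without $o$ and the spokes. The edge $pq$ is dashed.}\label{fig}
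\end{figure}

\subsection{The first drawing}

Draw the rim as the circle of radius $5$ about the origin, with $o$ and the spokes outside it and uncrossed. Put
\begin{gather*}
r_p=(-5,0),\quad r_1=(-4,3),\quad r_2=(0,5),\quad r_3=(4,3),\\
p=(-3,0),\quad z=(0,1),
\end{gather*}
and put $r_q,r_4,r_5,r_6,q,w$ at the negatives of these points, respectively. Draw $pq$ as the polygonal arc through $p$, $(1,2)$, $(-1,-2)$, $q$, and the remaining edges as straight segments. This is the drawing $D_1$ of Figure \ref{fig}. Each of the eight pairs
\begin{equation}\label{eight}
\begin{gathered}
\{t_1,t_6\},\quad \{t_3,t_4\},\quad \{pq,t_2\},\quad \{pq,t_5\},\\
\{pz,t_1\},\quad \{qz,t_3\},\quad \{qw,t_4\},\quad \{pw,t_6\}
\end{gathered}
\end{equation}
crosses once, and together they cost $2\cdot400+2\cdot30+4\cdot20=940$. The edge $pq$ also crosses each of $zw$, $pw$ and $qz$ once, and it crosses each of $t_1$ and $t_4$ twice, with opposite signs. There are no other crossings. The pairs $\{pq,pw\}$ and $\{pq,qz\}$ are adjacent in $G$, so Proposition \ref{up} gives
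\[
\iacr(G)\le941\qquad\text{and}\qquad\acr(G)\le943 .
\]

\subsection{The second drawing}

In $D_1$ the counterclockwise order at $p$ is $pw$, $pz$, $pq$, $s_p$. Let $pw$ leave $p$ between $pz$ and $pq$ instead, and go counterclockwise around $p$ until it reaches its old route. This adds one crossing with $pq$ and one with $s_p$. Make the symmetric change to $qz$ near $q$. Now adjacent thin edges cross evenly, and the cost is $940+1+3+3$. By Proposition \ref{up},
\[
\ocr_*(G)\le947 .
\]

\subsection{The third drawing}

In $D_1$, redraw $pq$ as the polygonal arc through $p$, $(-1,2)$, $(1,2)$, $q$. It now crosses $t_1$, $t_2$ and $t_3$ once each, and nothing else. Hence
\[
\cro(G)\le 2\cdot400+4\cdot20+(20+30+20)=950 .
\]

\section{Step 1 of the proof: the heavy pairs}

In Sections 5--7, edges of $H$ may cross themselves unless we say otherwise, so that the results apply to selections.

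\begin{proposition}\label{step1}
Suppose a drawing of $H$ has independent cost less than $950$.

(a) The independent odd pairs that include a leg or a frame edge are exactly the eight pairs (\ref{eight}).

(b) $x(s_p+pq+s_q,\,zw)=1$. Consequently the independent cost is at least $941$.

(c) $x(s_p,s_q)=0$.
\end{proposition}

\begin{proof}
A frame edge has weight $1000$, so it is in no independent odd pair. Therefore Corollary \ref{chord} applies to the frame.

\medskip
Claim 1. The independent odd pairs of legs are $\{t_1,t_6\}$ and $\{t_3,t_4\}$.

proof: Consider the matrix with entries $x_{ij}=x(t_i,t_j)$, where $i\in\{1,3,5\}$ and $j\in\{2,4,6\}$. By Corollary \ref{chord}, the sum of the four entries in $\{i,i'\}\times\{j,j'\}$ is $1$ if and only if $\{i,i'\}$ and $\{j,j'\}$ alternate in the cyclic order $1,\dots,6$. So each of
\[
\{1,3\}\times\{2,4\},\qquad\{3,5\}\times\{4,6\},\qquad\{5,1\}\times\{6,2\}
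\]
contains a nonzero entry. No entry lies in all three, so the matrix has at least two nonzero entries. If one were in row $5$ or column $2$, the cost would be at least $600+400$. Hence that row and that column vanish. The equations for $\{i,5\}\times\{j,2\}$ now read $x_{14}=0$, $x_{16}=1$, $x_{34}=1$ and $x_{36}=0$. \ \rule{0.5em}{0.5em}

\medskip
Let $c_w$ be the total cost of the pairs formed by one of $t_1,t_3,t_5$ and one of $s_p,s_q,pq,pz,qz$. It is a multiple of $10$.

\medskip
Claim 2. We have $c_w\ge70$. If equality holds, then the odd pairs counted by $c_w$ are $\{pq,t_5\}$, $\{pz,t_1\}$ and $\{qz,t_3\}$.

proof: Write $u(e)=(x(e,t_1),x(e,t_3),x(e,t_5))\in GF(2)^3$. For a vector $y$ of zeros and ones let $\|y\|$ be the integer $20y_1+20y_2+30y_3$; then $\|y+y'\|\le\|y\|+\|y'\|$. We apply Corollary \ref{chord} to the chords $t_i+t_{i'}$ through $w$, paired with three other chords. The ends of $s_p+pq+s_q$ separate $r_5$ from $r_1$ and $r_3$. The ends of $s_p+pz+t_6$ are consecutive on the rim, and so are those of $s_q+qz+t_4$. Claim 1 says that $u(t_6)=(1,0,0)$ and $u(t_4)=(0,1,0)$. Therefore
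\begin{align*}
u(s_p)+u(pq)+u(s_q)&\in\{(0,0,1),(1,1,0)\},\\
u(s_p)+u(pz)&\in\{(1,0,0),(0,1,1)\},\\
u(s_q)+u(qz)&\in\{(0,1,0),(1,0,1)\}.
\end{align*}
Call these three vectors $y,y',y''$. Then $\|y\|\in\{30,40\}$ and $\|y'\|,\|y''\|\in\{20,50\}$, and
\begin{align*}
c_w&=3\|u(s_p)\|+3\|u(s_q)\|+\|u(pq)\|+\|u(pz)\|+\|u(qz)\|\\
&\ge\|u(s_p)\|+\|u(s_q)\|+\|y\|+\|y'\|+\|y''\|\ \ge\ 70 .
\end{align*}
Equality requires $u(s_p)=u(s_q)=0$ and the first alternative for each of $y,y',y''$. \ \rule{0.5em}{0.5em}

\medskip
By symmetry, the same holds for the cost $c_z$ of the pairs formed by one of $t_2,t_4,t_6$ and one of $s_p,s_q,pq,pw,qw$. As $800+c_w+c_z<950$, we must have $c_w=c_z=70$. We have now considered every independent pair that includes a leg, and (a) follows.

The chords $s_p+pq+s_q$ and $t_2+zw+t_5$ are interlaced. The pairs $\{pq,t_2\}$ and $\{pq,t_5\}$ cancel in the resulting equation, which leaves (b). Finally, if $\{s_p,s_q\}$ were odd then the independent cost would be at least $941+9$.
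\end{proof}

An odd pair that includes a leg or a frame edge costs at least $20$, so we also have the following.

\begin{corollary}\label{heavy}
If a drawing of $H$ has cost less than $950$, then the pairs (\ref{eight}) are its only odd pairs, independent or not, that include a leg or a frame edge.
\end{corollary}

\section{Step 2 of the proof: the vertices $p$ and $q$}

Let $S_p$ consist of the six pairs of edges incident to $p$, together with $\{s_q,pz\}$ and $\{s_q,pw\}$. Let $S_q$ be its image under the symmetry. The sets $S_p$ and $S_q$ are disjoint, and none of their members includes $zw$, a leg or a frame edge.

\begin{proposition}\label{step2}
If a drawing of $H$ has cost less than $950$, then each of $S_p$ and $S_q$ contains an odd pair.
\end{proposition}

\begin{proof}
Suppose $S_p$ contains none. Each row of the following table lists the vertices of two cycles whose only common vertex is $p$.
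\[
\begin{array}{l|l|l}
C & C' & \text{odd pair}\\ \hline
p,\ q,\ r_q,\ o,\ r_p & p,\ z,\ r_2,\ r_1,\ w & \{pq,t_2\}\\
p,\ z,\ r_6,\ r_p & p,\ q,\ r_q,\ r_3,\ w & \{t_6,pw\}\\
p,\ w,\ r_1,\ r_p & p,\ q,\ r_q,\ r_4,\ z & \{t_1,pz\}
\end{array}
\]
A pair formed by an edge of $C$ and an edge of $C'$ either includes a leg or a frame edge, or is $\{s_p,s_q\}$, or belongs to $S_p$. By Corollary \ref{heavy} and Proposition \ref{step1}(c), the only odd one is the pair shown in the last column. So $x(C,C')=1$ in every row.

By Proposition \ref{basic}(b), the three rows say that in the cyclic order of the four edges at $p$, the stem $s_p$ is opposite $pq$, opposite $pz$ and opposite $pw$. This is impossible. The assertion for $S_q$ follows by symmetry.
\end{proof}

\begin{corollary}\label{bounds}
Every drawing of $H$ has cost at least $943$. If adjacent thin edges cross evenly, the cost is at least $947$.
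\end{corollary}

\begin{proof}
We may assume the cost is less than $950$. The pairs (\ref{eight}) and an odd pair including $zw$ cost at least $941$. Proposition \ref{step2} provides two more odd pairs. If adjacent thin edges cross evenly, each of these two includes a stem and costs $3$.
\end{proof}

\section{Step 3 of the proof: the four triangles}

\begin{proposition}\label{step3}
Suppose that in a drawing of $H$, no thin edge crosses itself or an adjacent thin edge. Then the cost is at least $950$.
\end{proposition}

\begin{proof}
Suppose the cost is less than $950$. We use Corollary \ref{heavy} and Proposition \ref{step1}(c) throughout. Consider three paths from $z$ to the rim:
\[
P=zp+s_p,\qquad Q=zq+s_q,\qquad R=zw+t_5 .
\]
None of their edges forms an odd pair with $t_2$, $t_4$ or $t_6$.

\medskip
Claim 1. Up to reversal, the cyclic order at $z$ is $t_2$, $zq$, $t_4$, $zw$, $t_6$, $zp$.

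proof: The vertices $r_2,r_4,r_6$ divide the rim into three arcs. Let $X\in\{P,Q,R\}$ end on the arc between $r_i$ and $r_j$, where $\{i,j,k\}=\{2,4,6\}$. Form a cycle from $X$, $t_i$ and part of that arc, and another from $t_j$, $t_k$ and two spokes. These cycles have only $z$ in common, and there is no odd pair between them. So in the cyclic order of $t_2,t_4,t_6$ and the first edge of $X$, that first edge is not opposite $t_i$. For the same reason it is not opposite $t_j$. It is therefore opposite $t_k$, that is, between $t_i$ and $t_j$. \ \rule{0.5em}{0.5em}

\medskip
Claim 2. We have $x(s_p,zw)=x(s_q,zw)=0$ and $x(pq,zw)=1$. Moreover there are $\alpha,\gamma\in GF(2)$ such that
\[
x(s_p,qz)=x(s_q,pz)=\alpha\qquad\text{and}\qquad x(s_p,qw)=x(s_q,pw)=\gamma .
\]

proof: Close the chords $P+t_6$, $Q+t_2$ and $R+t_4$ with the rim arcs $r_pr_6$, $r_qr_3r_2$ and $r_5r_4$. Any two of the resulting cycles have only $z$ in common, and by Claim 1 they do not alternate there. Hence $x(P,Q)=x(P,R)=x(Q,R)=0$. As adjacent thin edges do not cross, these equations reduce to
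\[
x(s_p,qz)+x(s_q,pz)=0,\qquad x(s_p,zw)=0,\qquad x(s_q,zw)=0 .
\]
Symmetry gives $x(s_p,qw)=x(s_q,pw)$, and Proposition \ref{step1}(b) gives $x(pq,zw)=1$. \ \rule{0.5em}{0.5em}

\medskip
Claim 3. $x(pz,qw)=x(pw,qz)=\alpha+\gamma$.

proof: The chords $s_p+pz+t_6$ and $s_q+qw+t_3$ are not interlaced, so Corollary \ref{chord} gives $x(s_p,qw)+x(pz,s_q)+x(pz,qw)=0$. The other equation comes in the same way from $s_p+pw+t_1$ and $s_q+qz+t_4$. \ \rule{0.5em}{0.5em}

\medskip
Now apply Lemma \ref{kfour} to the six thin edges and the point $o$. Join $p,q,z,w$ to $o$ by $s_p,s_q,t_2,t_5$ respectively, followed in each case by a spoke. Counting the crossings of these four paths with the opposite triangles, we find
\[
\sigma(p)=\sigma(q)=\alpha+\gamma\qquad\text{and}\qquad\sigma(z)=\sigma(w)=1 .
\]
Let $a,b,c,d$ be as in the lemma. If $\{c,d\}$ is $\{p,q\}$ or $\{z,w\}$, then $\sigma(c)+\sigma(d)=0$, and $x(ac,bd)+x(ad,bc)=x(pz,qw)+x(pw,qz)=0$. Otherwise $\sigma(c)+\sigma(d)=1+\alpha+\gamma$. In this case one of the pairs $\{ac,bd\}$, $\{ad,bc\}$ is $\{pq,zw\}$, so $x(ac,bd)+x(ad,bc)=1+\alpha+\gamma$ too. Either way the sum in Lemma \ref{kfour} is $0$, a contradiction.
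\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
A selection leaves the thin edges unchanged, and thin edges adjacent in $H$ are adjacent in $G$. So by Proposition \ref{down}, Proposition \ref{step1} gives $\iocr(G)\ge941$, Corollary \ref{bounds} gives $\ocr(G)\ge943$ and $\ocr_*(G)\ge947$, and Proposition \ref{step3} gives $\ocr_+(G)\ge950$. These bounds, the upper bounds of Section 4 and the inequalities (\ref{trivial}) determine all eight values.
\end{proof}

\section{The remaining comparisons}

Two more graphs are needed for Theorem \ref{order}.

\begin{proposition}\label{subdiv}
Let $G'$ be obtained from $G$ by subdividing every edge twice. Then $\acr_+(G')\le943$ and $\cro(G')=950$.
\end{proposition}

\begin{proof}
Subdivision does not change the crossing number. In a drawing attaining $\acr(G)$, place the new vertices so that all crossings lie on middle edges. No two middle edges are adjacent.
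\end{proof}

In particular $\ocr_+\ne\cro$, a point mentioned as open in \cite{SS}. (For this conclusion alone one could just as well subdivide the examples of \cite{PSS}.) We also see that subdividing edges can decrease $\ocr_*$, $\ocr_+$ and $\acr_+$.

The last graph is the annulus example of Pelsmajer, Schaefer and \v{S}tefankovi\v{c} \cite{PSS}, with convenient weights. We include a proof because we need the upper bound under Rule $+$ and the lower bound under Rule $-$.

\begin{proposition}\label{annulus}
There is a graph $G''$ with $\ocr_+(G'')\le775<\iacr(G'')$.
\end{proposition}

\begin{proof}
Take two wheels, called outer and inner, each with $80$ rim vertices and with edges of weight $1000$. Join the rims by a perfect matching of thin edges, divided into linearly ordered blocks $E_1,E_2,E_3,E_4$ of sizes
\[
(n_1,n_2,n_3,n_4)=(15,20,25,20).
\]
The edges meet the outer rim in the cyclic order $E_1E_2E_3E_4$ and the inner rim in the cyclic order $E_4E_3E_2E_1$; the order within each block is the same on both rims. Let $G''$ be the expansion of this weighted graph.

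Draw the rims as concentric circles, with these orders listed by increasing angle in $(0,2\pi)$, and keep the spokes out of the annulus between them. Draw the matching edges with angle a linear function of radius, in general position. Two of them cross once if they are in different blocks, and not at all otherwise. Now add $2\pi$ to the inner angle of every edge in $E_2\cup E_4$. This changes the parity of exactly the pairs with one edge in $E_2\cup E_4$. The odd pairs that remain number $n_1n_3+n_2n_4=775$, and no adjacent edges cross. So $\ocr_+(G'')\le775$.

Suppose $\iacr(G'')\le775$, and take a selection with independent algebraic cost at most $775$. Then $I(e,f)=0$ for every independent pair that includes a wheel edge. For three matching edges let $\epsilon(e,f,g)$ be $1$ if their cyclic orders on the two rims differ, and $0$ otherwise. Thus $\epsilon=1$ exactly when they lie in three different blocks. We claim that
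\[
\tau=x(e,f)+x(f,g)+x(g,e)+\epsilon(e,f,g)
\]
is the same for all triples. It is enough to replace $g$ by an edge $h\notin\{e,f\}$ next to it on the outer rim. Using disjoint arcs of the outer rim, extend $e+f$ and $g+h$ to chords of the inner wheel. By Corollary \ref{chord}, $x(e+f,g+h)=1$ if and only if these chords are interlaced, which happens if and only if $\epsilon(e,f,g)\ne\epsilon(e,f,h)$. This proves the claim.

\medskip
Case 1. $\tau=1$. Every triple with two edges in $E_i$ and one outside $E_i$ contains an odd pair. Give each such triple the weight $1/(80-n_i)$. The triples containing a given pair have total weight $1$ if the pair lies in one block, and at most $2\cdot24/55<1$ otherwise. So the number of odd pairs is at least the total weight, which is $\sum_i\binom{n_i}{2}=785$. This is a contradiction.

\medskip
Case 2. $\tau=0$. By averaging there are $e_i\in E_i$ with $\sum_{i<j}n_in_j|I_{ij}|\le775$. Here $I_{ij}=I(e_i,e_j)$, with the edges directed from the outer rim to the inner rim. Every triple among $e_1,\dots,e_4$ contains an odd number of odd pairs, so the odd pairs form a perfect matching, a triangle or the complete graph on $\{1,2,3,4\}$. A triangle contributes at least $1000$ to the sum. The matchings $\{12,34\}$ and $\{14,23\}$ contribute at least $800$, and $\{13,24\}$ contributes at least $775$. Hence $|I_{13}|=|I_{24}|=1$, and $I_{ij}=0$ for the other four pairs.

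Arcs of the two rims complete $e_1-e_2$ and $e_3-e_4$ to disjoint cycles, so Proposition \ref{basic}(a) gives $I_{13}+I_{24}=0$. The same argument for $e_2-e_3$ and $e_4-e_1$ gives $I_{24}-I_{13}=0$. Then $I_{13}=0$, again a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{order}]
Suppose $f\le g$ does not follow from (\ref{trivial}). If $f$ is one of $\iacr$, $\acr$, $\acr_+$, $\cro$ and $g$ is one of $\iocr$, $\ocr$, $\ocr_*$, $\ocr_+$, use $G''$. If $f=\cro$ and $g=\acr_+$, use $G'$. In every other case Theorem \ref{main} shows that $f(G)>g(G)$. So there is always a graph on which $g<1000$ and $f\ge g+1$. All eight parameters are additive over disjoint unions, since a drawing may be restricted to each component and the components may be drawn far apart. Disjoint copies of this graph therefore satisfy the theorem.
\end{proof}

\section{Conclusion}

Our results leave several questions unanswered. The first concerns the size of the gaps; we have made no attempt to optimize the constant in Theorem \ref{order}.

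\begin{problem}
Are the ratios $\ocr_*/\ocr$, $\ocr_+/\ocr_*$ and $\acr_+/\acr$ bounded on nonplanar graphs?
\end{problem}

If $\ocr(G)\le3$ then $\ocr(G)=\cro(G)$ \cite{PSS0}, so Rule $+$ has no effect for very small values.

\begin{problem}
Find the least value of $\ocr(G)$ for which $\ocr(G)<\ocr_+(G)$ is possible.
\end{problem}

The separation of $\ocr_*$ from $\ocr_+$ in Section 7 depends on triangles being drawn as simple closed curves.

\begin{problem}
Is $\ocr_*(G)=\ocr_+(G)$ for every triangle-free graph $G$?
\end{problem}

\begin{thebibliography}{99}

\bibitem{AT} N. Alm\'asi and G. T\'oth, Improvement of the Crossing Lemma for the odd-crossing number, arXiv:2610.25465 (2026).

\bibitem{BFK} M. Balko, R. Fulek and J. Kyn\v{c}l, Crossing numbers and combinatorial characterization of monotone drawings of $K_n$, Discrete Comput. Geom. 53 (2015), 107--143.

\bibitem{H} Ch. Chojnacki (H. Hanani), \"Uber wesentlich unpl\"attbare Kurven im dreidimensionalen Raume, Fund. Math. 23 (1934), 135--142.

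\bibitem{FPSS} R. Fulek, M. J. Pelsmajer, M. Schaefer and D. \v{S}tefankovi\v{c}, Adjacent crossings do matter, J. Graph Algorithms Appl. 16 (2012), 759--782.

\bibitem{vK} E. R. van Kampen, Komplexe in euklidischen R\"aumen, Abh. Math. Sem. Univ. Hamburg 9 (1933), 72--78.

\bibitem{KT} J. Karl and G. T\'oth, Crossing lemma for the odd-crossing number, Comput. Geom. 108 (2023), 101901.

\bibitem{PT1} J. Pach and G. T\'oth, Which crossing number is it anyway?, J. Combin. Theory Ser. B 80 (2000), 225--246.

\bibitem{PT2} J. Pach and G. T\'oth, Thirteen problems on crossing numbers, Geombinatorics 9 (2000), 194--207.

\bibitem{PSS0} M. J. Pelsmajer, M. Schaefer and D. \v{S}tefankovi\v{c}, Removing even crossings, J. Combin. Theory Ser. B 97 (2007), 489--500.

\bibitem{PSS} M. J. Pelsmajer, M. Schaefer and D. \v{S}tefankovi\v{c}, Odd crossing number and crossing number are not the same, Discrete Comput. Geom. 39 (2008), 442--454.

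\bibitem{S} M. Schaefer, The graph crossing number and its variants: a survey, Electron. J. Combin., Dynamic Survey DS21.

\bibitem{SS} M. Schaefer and D. \v{S}tefankovi\v{c}, Crossing numbers of complete graphs: the independent odd crossing number, arXiv:2611.21516 (2026).

\bibitem{To} G. T\'oth, Note on the pair-crossing number and the odd-crossing number, Discrete Comput. Geom. 39 (2008), 791--799.

\bibitem{Tu} W. T. Tutte, Toward a theory of crossing numbers, J. Combin. Theory 8 (1970), 45--53.

\end{thebibliography}

\end{document}
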